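# Global Phase Diagram of the Order Parameter in Multi-layer Cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which order parameters minimize the weak coupling BCS free energy of an $N$-layer cuprate, at all temperatures and at finite inter-layer hopping. The pairing interaction is a non-separable repulsion peaked at $(\pi,\pi)$, of any correlation length, together with inter-layer terms. For every $N$ we prove that the in-phase $d_{x^2-y^2}$ state is the only minimizer whenever it is one, and that a real $s+d$ mixture never minimizes in a tetragonal crystal. Below its onset temperature the $d$ phase can be left only continuously, into a state which breaks time reversal. Suppose further that the Fermi sheets share a common node, as they do for hopping proportional to $(\cos k_x-\cos k_y)^2$, and that the inter-layer attraction is local. Then the $d$ state is stable up to a threshold given by a linear problem, and the only other time-reversal symmetric superconducting phase has $s$ symmetry. For such bi-layers and tri-layers the minimizer is always unique up to a phase and time reversal. It is normal, $d$, $s$ or $d+is$, and every transition is continuous.

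## I. Introduction

A cuprate with $N$ copper oxide planes per cell has $N$ Fermi sheets, each with its own gap. In a bi-layer, in-plane antiferromagnetic correlations favor a $(d,d)$ state, while inter-plane correlations favor $(s,-s)$ [2,3]. Kuboki and Lee studied the mixing of these two amplitudes [4].

Maly, Liu and Levin [1] extended this picture to general $N$. They solved the linearized gap equation analytically for vanishing hopping $t_\perp$, and numerically otherwise, and found two competing states. They attributed the success of $d_{x^2-y^2}$ pairing to its small number of nodes. From a Landau-Ginzburg expansion they argued that in a tetragonal bi-layer the two states mix only in the real combination $s+d$. Such calculations cannot exclude other channels, further transitions at low temperature, or first order transitions.

An $s+id$ phase is known in an isotropic model with two attractive channels [5], and has been found in numerical mean field studies of bi-layers [6,7]. Rigorous results cover other ground. Uniqueness at all temperatures is established for attractive kernels [8,9]. For more general kernels the minimizer is controlled near $T_c$ [10], or in an interval below it [11]. Rigorous work on repulsive multi-band models concerns $T_c$ itself [12]. We know of no earlier determination of the global minimizer for a multi-layer with an antiferromagnetic kernel, which is indefinite and has infinitely many attractive channels.

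Here we give such a determination. It proves the two-state picture of Ref. [1] under stated conditions, extends it to zero temperature, and reverses the conclusion about mixing. The main tool is a set of pointwise inequalities between the kernels of different symmetry channels, some of which rest on the total positivity of heat kernels [13]. We combine them with a known test for global minimality [8,11].

Section II introduces the model and solves the bi-layer. Section III treats general $N$, and Section IV contains our conclusions. Technical proofs are in Appendices A–C.

## II. The Bi-layer

### A. Gap equation and model interactions

We consider uniform, singlet, intra-band pairing in a tetragonal crystal. The interaction is evaluated on the Fermi surface, with an energy cutoff $\omega_c$. The notation is chosen to apply to any $N$. The bands are
$$\epsilon_r(\mathbf k)=\xi(\mathbf k)+2t_\perp(\mathbf k)\cos q_r,\qquad q_r=\frac{r\pi}{N+1},\qquad r=1,\dots,N .$$
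Write $\mathbf k=(x,y)$ and let $\Omega$ be the octant $0<y<x<\pi$. Each sheet is a smooth curve with $v_F>0$. We assume that it crosses $\Omega$ in one arc, which starts at a point of the diagonal, called its node, and ends on another side. Integrals and inner products run over all sheets, with $d\nu=dS/[(2\pi)^2v_F]$.

The gap $\Delta$ and the pair amplitude $F$ are even in $\mathbf k$ and obey
$$\Delta=-\mathcal VF,\qquad F=L(|\Delta|)\Delta,\qquad L(\Delta)=\int_0^{\omega_c}\!d\xi\,\frac{\tanh(E/2T)}{E},\tag{1}$$
where $E=\sqrt{\xi^2+\Delta^2}$. The kernel is
$$\mathcal V_{rr'}(\mathbf k,\mathbf k')=C_{rr'}V(\mathbf k-\mathbf k')-g\,b_{rr'},\qquad C=\lambda_\parallel a+\lambda_\perp b .\tag{2}$$
For the bi-layer $a_{rr'}=\frac12$ and $b=\frac12ee^T$, with $e=(1,-1)$. We take $|\lambda_\perp|<\lambda_\parallel$, so that all entries of $C$ are positive. The constant $g\ge0$ is a local inter-layer attraction, such as superexchange produces. The model of Ref. [1] has $g=0$.

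The shape $V$ belongs to one of two classes.

**Class I.** Here
$$V(\mathbf q)=\sum_{\mathbf R\in\mathbb Z^2}(-1)^{R_x+R_y}f(|\mathbf R|)\,e^{i\mathbf q\cdot\mathbf R},\qquad f(R)=\int_0^\infty e^{-\sigma R^2}d\mu(\sigma).$$
The measure $\mu$ is finite, positive and nonzero, and $\sum|\mathbf R|f(|\mathbf R|)<\infty$. Examples are Gaussian and exponential spin correlations of any range.

**Class II.** Here
$$V(\mathbf q)=[1+J(\cos q_x+\cos q_y)]^{-\gamma},\qquad 0<J<\tfrac12,\quad 0<\gamma\le3 .$$
The case $\gamma=2$ is the interaction of Ref. [1] at $\mathbf Q=(\pi,\pi)$. With this class we always assume that the Fermi points in $\Omega$ lie in the strip $|x+y-\pi|\le\pi/3$.

We say that the sheets have a **common node** if there is a $k_0$ such that
$$\alpha=\cos k_0-\cos x>0,\qquad \beta=\cos y-\cos k_0>0\tag{3}$$
at every Fermi point in $\Omega$. In Class II we also require $(\alpha+\beta)^2\le5\alpha\beta$. Appendix C verifies these conditions for a $t$-$t'$ band with the hopping $t_\perp(\mathbf k)=\frac14t_\perp(\cos x-\cos y)^2$ of Ref. [14].

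Measured from the normal state, the BCS free energy is
$$\Phi[F]=\int u(|F|^2)\,d\nu+\langle F,\mathcal VF\rangle,\qquad |F|\le\omega_c .\tag{4}$$
Here $u(0)=0$ and $u'(|F|^2)=W\equiv1/L(|\Delta|)$, with $|\Delta|$ determined locally by $|F|=|\Delta|L(|\Delta|)$. The gap equation then reads $(W+\mathcal V)F=0$. A state is time-reversal symmetric if it is real up to a global phase.

**Lemma 1.**

(a) $\Phi$ attains its minimum. It also does so on the $B_{1g}$ functions, and on the functions $p+is$ with real $p\in B_{1g}$ and real $s\in A_{1g}$. All these minimizers solve Eq. (1) and have bounded $W$.

(b) If $F$ solves Eq. (1) and $W+\mathcal V\ge0$, then $F$ is a global minimizer. Any other minimizer $F'$ has $|F'|=|F|$ and $(W+\mathcal V)F'=0$.

(c) A real global minimizer has $W+\mathcal V\ge0$.

(d) If $T$, the kernel and the density of $\nu$ converge uniformly, then the corresponding minimizers have a uniformly convergent subsequence. Its limit is a minimizer.

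These facts are of a standard kind, and are proved in Appendix A.

### B. Comparison of the symmetry channels

Even functions decompose into $A_{1g}$ ($s$), $B_{1g}$ ($d_{x^2-y^2}$), $B_{2g}$ and $A_{2g}$. A function in any one channel is determined by its restriction to $\Omega$, and we use this identification to compare channels. Define
$$A^+=\sum_{m,n=\pm1}V(x-mx',y-ny'),\qquad A^-=\sum_{m,n=\pm1}mn\,V(x-mx',y-ny').$$
Let $B^\pm$ be the same sums with $x'$ and $y'$ exchanged, and put $M^\pm=B^\pm-A^\pm$. On $\Omega$, the kernel $V$ acts as follows.

| $A_{1g}$ | $B_{1g}$ | $B_{2g}$ | $A_{2g}$ |
|---|---|---|---|
| $A^++B^+$ | $-M^+$ | $A^-+B^-$ | $-M^-$ |

The term $gb$ acts only on $A_{1g}$. We write $K=C_{rr'}M^+$ for the $d$-wave kernel.

**Lemma 2.** Let $\mathbf k,\mathbf k'$ be Fermi points in $\Omega$.

(a) $0<M^-<M^+$. The kernel $M^+$ remains positive when $\mathbf k$ reaches the outer end of its arc. When $\mathbf k$ approaches its node, at arc length $\theta\to0$, one has $\liminf M^+/\theta>0$.

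(b) If there is a common node, there are positive semidefinite kernels $H^\pm$ with
$$A^\pm<H^\pm<B^\pm\quad\text{pointwise.}\tag{5}$$

The proof is in Appendix B. These inequalities do not involve the density of states. They therefore remain useful below $T_c$, where $W$ is not known in advance.

**Lemma 3.** Let $W\ge0$ be bounded and invariant under the point group, with $W-K\ge0$ on $B_{1g}$.

(a) The null space of $W-K$ is either zero or spanned by one function $u_d$, positive on $\Omega$.

(b) $W+\mathcal V$ is strictly positive on $A_{2g}$.

(c) If there is a common node and $\lambda_\perp\ge0$, then $W+CV$ is strictly positive on $A_{1g}$ and $B_{2g}$.

(d) Let $v\in A_{1g}\oplus B_{2g}$ be a null vector of $W+\mathcal V$. If $|zu_d+v|=c|u_d|$ for constants $z,c$, then $v=0$.

*Proof.* (a) If a real null vector $f$ changed sign on $\Omega$, then $|f|$ would give the form $W-K$ a negative value. So we may take $f\ge0$, and then $Wf=Kf>0$. Two such functions cannot be orthogonal.

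(b) For $f\ne0$, Lemma 2(a) gives $\langle f,CM^-f\rangle<\langle|f|,K|f|\rangle\le\langle f,Wf\rangle$.

(c) The matrix $C$ is now positive semidefinite. By the Schur product theorem so is the kernel $C_{rr'}H^\pm$. Equation (5) gives $|A^\pm+B^\pm-2H^\pm|<M^\pm\le M^+$. Hence, for $f\neq0$,
$$\langle f,C(A^\pm+B^\pm)f\rangle\ge\langle f,C(A^\pm+B^\pm-2H^\pm)f\rangle>-\langle|f|,K|f|\rangle\ge-\langle f,Wf\rangle .$$

(d) Multiplying by $W$ gives $|zKu_d-\mathcal Vv|=c|Ku_d|$. Both sides are continuous, so this holds everywhere on each sheet. At a node $Ku_d$ vanishes, and therefore so does $\mathcal Vv$.

The function $\mathcal Vv$ is continuously differentiable and even under reflection in the diagonal. Thus $\mathcal Vv=o(\theta)$. On the other hand $\liminf Ku_d/\theta>0$, by Lemma 2(a) and Fatou's lemma. It follows that $|z|=c$. Since $v$ is orthogonal to $u_d$, we get $\|v\|^2=(c^2-|z|^2)\|u_d\|^2=0$. ∎

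**Lemma 4.** Minimize $\Phi$ over $F=p+is$, where $p\in B_{1g}$ is real and $s$ is either fixed at zero or ranges over real $A_{1g}$ functions. Then one may take $p\ge0$ on $\Omega$, and $W-K\ge0$.

*Proof.* The function $p$ enters only through $p^2+s^2$ and $-\langle p,Kp\rangle$. Replacing it by $|p|$ on $\Omega$ therefore does not raise $\Phi$. If $p=0$, the variation $p=\varepsilon f$ gives the claim. Otherwise $Wp=Kp>0$, and on $\Omega$
$$\langle f,(W-K)f\rangle=\frac12\iint K\,pp'\left|\frac fp-\frac{f'}{p'}\right|^2d\nu\,d\nu'\ge0,$$
where primes denote values at the second point. ∎

Take $s=0$. The argument for Lemma 1(b), applied within $B_{1g}$, and Lemma 3(a) show that $\Phi$ has a unique $B_{1g}$ minimizer $F_d$ up to a phase. It is nonzero exactly for $T<T_d$, where $T_d>0$ is fixed by $L(0)\|K\|=1$. Its gap has the same sign pattern on all sheets and exactly four zeros on each. We call $F_d$ the $d$ state and write $W_d$ for its weight. Neither depends on $g$.

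### C. Phase diagram

**Theorem 1.** Let $N=2$, let the sheets have a common node, and let $0\le\lambda_\perp<\lambda_\parallel$.

(a) For all $T\ge0$ and $g\ge0$ the minimizer is unique up to a phase and complex conjugation. It can be written $F=p+is$. Here $p\in B_{1g}$ is zero or positive on $\Omega$, and the real function $s\in A_{1g}$ is zero or has $\langle e,s\rangle>0$. Both depend continuously on $(T,g)$.

(b) For $T<T_d$ the minimizer is $F_d$ if and only if
$$g\le g_1(T)=\inf_{f\in A_{1g}}\frac{\langle f,(W_d+CV)f\rangle}{\langle f,bf\rangle}.\tag{6}$$
This threshold is finite, and is positive for $T>0$. Both $p$ and $s$ are nonzero throughout an interval $g_1<g<g_1+\delta$.

(c) For large $g$ one has $p=0$. The gap is then nodeless, with opposite signs on the two sheets.

*Proof.* (a) Minimize over the functions $p+is$. By Lemmas 3 and 4, $W+\mathcal V$ is nonnegative on $B_{1g}$ and strictly positive on $A_{2g}$ and $B_{2g}$. Moreover $\mathcal A=W+CV$ is strictly positive on $A_{1g}$.

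We claim that $W+\mathcal V\ge0$ on $A_{1g}$ as well. If $s=0$, this follows from the variation $s=\varepsilon f$. If $s\ne0$, the gap equation is $\mathcal As=\frac g2e\langle e,s\rangle$. Hence $\langle s,\mathcal As\rangle=\frac g2\langle e,s\rangle^2>0$. The Cauchy-Schwarz inequality for $\mathcal A$ then gives
$$\tfrac g2|\langle e,f\rangle|^2=\frac{|\langle s,\mathcal Af\rangle|^2}{\langle s,\mathcal As\rangle}\le\langle f,\mathcal Af\rangle,$$
which is the claim. By Lemma 1(b), $p+is$ is a global minimizer.

The null space in $A_{1g}$ has dimension at most one. Otherwise it would contain an $f\ne0$ with $\langle e,f\rangle=0$, and so with $\mathcal Af=0$. Every minimizer therefore has the form $z_1u_d+z_2u_s$, with $u_s\in A_{1g}$ real. If either null vector is absent, uniqueness is immediate.

If both are present, all minimizers share the same function
$$|F|^2=|z_1|^2u_d^2+|z_2|^2u_s^2+2\,\mathrm{Re}(z_1\bar z_2)\,u_du_s .$$
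The three functions on the right are linearly independent. The last is a nonzero $B_{1g}$ function, and the first two are not proportional, by Lemma 3(d) with $z=0$. So $|z_1|$, $|z_2|$ and $\mathrm{Re}(z_1\bar z_2)$ are fixed. This is uniqueness up to a phase and conjugation. Continuity now follows from Lemma 1(d).

(b) By Lemma 1(b,c), $F_d$ is a minimizer exactly when $W_d+\mathcal V\ge0$. By Lemma 3 this is Eq. (6). For $T>0$ we have $W_d\ge1/L(0)>0$, and $CV$ is compact. Strict positivity of $W_d+CV$ on $A_{1g}$ then implies a positive lower bound, so $g_1>0$.

For $g>g_1$ we must have $s\ne0$, since otherwise the minimizer would be $F_d$. By continuity, $p\ne0$ for $g$ near $g_1$.

(c) A fixed trial function with $\langle e,F\rangle\ne0$ makes $\Phi$ decrease linearly in $g$. The terms of $\Phi$ that do not contain $g$ are bounded. Hence $\langle e,s\rangle$ stays away from zero as $g\to\infty$, and $\mathrm{Im}\,\Delta_r=\frac g2e_r\langle e,s\rangle+O(1)$ uniformly. It follows that $W\ge|\Delta|/\omega_c>\|K\|$, which forces $p=0$. ∎

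Thus the $(d,d)$ and $(s,-s)$ phases are never adjacent below $T_d$. The positive coefficient of $\Delta_\parallel^2\Delta_\perp^{*2}+\text{c.c.}$ found in Ref. [1] is consistent with this, since that term is smallest at relative phase $\pi/2$.

## III. The $N$-Layer Problem

### A. Band representation

The layer amplitudes of band $r$ are $\phi_r(j)=\sqrt{2/(N+1)}\,\sin jq_r$, up to alternating signs. The matrices in Eq. (2) become
$$a_{rr'}=\sum_j\phi_r(j)^2\phi_{r'}(j)^2,\qquad b_{rr'}=2\sum_j\phi_r(j)\phi_r(j+1)\phi_{r'}(j)\phi_{r'}(j+1).$$
Both are Gram matrices, and so are positive semidefinite. With $\bar r=N+1-r$, the sums give [1]
$$a_{rr'}=\frac{1+\frac12(\delta_{rr'}+\delta_{\bar rr'})}{N+1},\qquad b_{rr'}=\frac{2\cos q_r\cos q_{r'}+\delta_{rr'}-\delta_{\bar rr'}}{N+1}.$$
All entries of $C$ are positive when
$$|\lambda_\perp|<\eta_N\lambda_\parallel,\qquad \eta_N=\frac{3}{2+4\cos^2q_1}.\tag{7}$$
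For $r'=r$ or $r'=\bar r$ this is immediate. For the other entries it follows from $2\eta_N\cos^2q_1\le1$. We assume Eq. (7) from now on. Lemmas 1–4 then hold with the same proofs.

### B. General inter-layer hopping

The next result does not need a common node, and allows either sign of $\lambda_\perp$. In particular it applies to the tetragonal model of Ref. [1] with constant $t_\perp$ and an attractive inter-layer interaction of the same shape as the in-plane one.

**Theorem 2.** Let $N$ and $g\ge0$ be arbitrary.

(a) For $T<T_d$, the state $F_d$ is a global minimizer if and only if $W_d+\mathcal V\ge0$. It is then the only minimizer, up to a phase.

(b) A time-reversal symmetric minimizer with a nonzero $B_{1g}$ component equals $F_d$, up to a phase.

(c) Suppose that $F_d\ne0$ is the minimizer at some value of $(T,\lambda_\parallel,\lambda_\perp,g)$. At nearby values all minimizers are close to it, up to a phase. Each of them either is a pure $d$ state or breaks time reversal.

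*Proof.* (a) The criterion is Lemma 1(b,c). Any other minimizer $F'$ is a null vector of $W_d+\mathcal V$, and so is each of its symmetry components. By Lemma 3(a,b), $F'=zF_d+v$ with $v\in A_{1g}\oplus B_{2g}$. Since $|F'|=|F_d|$, Lemma 3(d) gives $v=0$.

(b) Take $F$ real. By Lemma 1(c,b), $W+\mathcal V\ge0$ and all minimizers have modulus $|F|$. The images of $F$ under the point group are minimizers, so $|F|$ and $W$ are invariant.

Lemma 3 now gives $F=zu_d+v$ as before, with $z\ne0$. Reflection in the diagonal sends this to $-zu_d+v$. Invariance of $F^2$ therefore requires $u_dv=0$, so $v=0$. A minimizer in $B_{1g}$ is $F_d$.

(c) Closeness follows from (a) and Lemma 1(d). Nearby minimizers thus have a nonzero $B_{1g}$ component, and (b) applies. ∎

No first order transition can therefore end the $d$ phase.

The broken time reversal also survives weak orthorhombicity. Fix parameters at which every tetragonal minimizer breaks time reversal. A small distortion of the bands changes the kernel and the density of $\nu$ by uniformly small amounts. If real minimizers existed for arbitrarily small distortions, Lemma 1(d) would produce a real tetragonal minimizer, a contradiction.

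### C. Sheets with a common node

**Theorem 3.** Let the sheets have a common node, and let $0\le\lambda_\perp<\eta_N\lambda_\parallel$.

(a) For every $N$, a time-reversal symmetric minimizer is the normal state, the $d$ state, or a pure $A_{1g}$ state.

(b) For every $N$ and $T<T_d$, the unique minimizer is $F_d$ for $0\le g\le g_1(T)$, with $g_1$ given by Eq. (6). For $g>g_1$ it is not a minimizer. Throughout an interval above $g_1$, every minimizer breaks time reversal.

(c) For $N=3$, parts (a) and (b) of Theorem 1 hold in full, with $e=(1,0,-1)$.

*Proof.* (a) As in Theorem 2(b), a real minimizer has invariant $W$ and $W+\mathcal V\ge0$. Lemma 3(b,c) removes its $A_{2g}$ and $B_{2g}$ components. If its $B_{1g}$ component is nonzero, it is $F_d$.

(b) By Lemma 3, $g_1\ge0$, and $W_d+\mathcal V\ge0$ is equivalent to $g\le g_1$. Apply Theorem 2(a), and then Theorem 2(c) at $g=g_1$.

(c) For $N=3$ one has $b=\frac12ee^T$. The proofs of Theorem 1(a,b) used nothing else about $N$. ∎

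At $g=0$ this shows that the four-node state has the highest $T_c$, and remains the minimizer down to $T=0$, for any density of states on the sheets.

The geometric condition cannot be dropped from this statement. To each Fermi point $(x,y)\in\Omega$ assign the interval $[y,x]$. Condition (3), with weak inequalities, says that all these intervals contain $k_0$. Such a $k_0$ exists exactly when no two of the intervals are disjoint.

**Proposition.** Suppose that two Fermi points have disjoint intervals. Then there are a Gaussian interaction of Class I and a smooth positive density of states for which an $A_{1g}$ state has a higher $T_c$ than the $d$ state, even at $g=0$.

*Proof.* Label the points so that $y_1<x_1<y_2<x_2$, and omit the superscript $+$. Take $\mu$ concentrated at one value $\sigma$. By Eq. (B1) below and the short time behavior of the heat kernel,
$$\lim_{\sigma\to0}\,2\sigma\ln\frac{A_{12}}{\sqrt{B_{11}B_{22}}}=(y_2-x_1)(x_2-y_1)>0 .$$
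Put $w_i=C_{ii}B_{ii}$, where subscripts now label the two points. For small $\sigma$ we then have $C_{12}A_{12}>\sqrt{w_1w_2}$.

Let $\zeta=\sqrt{w_1/w_2}$, and give the points masses $m_i$ with
$$m_1^{-1}=K_{11}+\zeta K_{12},\qquad m_2^{-1}=K_{22}+K_{12}/\zeta .$$
The positive vector $(1,\zeta)$ shows that the largest $B_{1g}$ pairing eigenvalue is $1$. In the $A_{1g}$ channel,
$$\det\left[\mathrm{diag}(m_i^{-1})+C(A+B)\right]=(2\sqrt{w_1w_2}+K_{12})^2-(2C_{12}A_{12}+K_{12})^2<0 .$$
So an $A_{1g}$ pairing eigenvalue exceeds $1$. The kernels are continuous, and the strict inequality persists for smooth densities concentrated near the two points. ∎

Constant $t_\perp$ splits the sheets at the node, and so produces disjoint intervals. In that case the leading channel depends on the density of states and on the width of the peak. The two forms of hopping are therefore not interchangeable in general.

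## IV. Conclusion

For any number of layers, the in-phase $d_{x^2-y^2}$ state is governed by one linear test, $W_d+\mathcal V\ge0$. Where the test holds, the state is the unique global minimizer. Where it first fails below $T_d$, time reversal is broken continuously. With a common node and local inter-layer attraction, the $d$ and $s$ states are the only time-reversal symmetric competitors. For two and three layers, $d+is$ is the only further superconducting phase.

These results concern uniform singlet intra-band states, weak coupling, and a commensurate peak. Orthorhombicity is treated only as a small perturbation. We have not proved uniqueness beyond $g_1$ for $N\ge4$, where $b$ has rank greater than one. Nor have we proved it outside the $d$ phase for a momentum dependent inter-layer attraction, or excluded re-entrance between the $s$ and $d+is$ phases.

## Appendix A: Proof of Lemma 1

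The function $\Delta L(\Delta)$ increases strictly from $0$ to $\omega_c$, while $L$ decreases strictly. Hence $u$ is increasing and strictly convex. Explicitly,
$$u(|F|^2)=\sup_{\Delta\ge0}\Big[2\Delta|F|-2\int_0^\Delta vL(v)\,dv\Big].$$
This is finite for $|F|\le\omega_c$, and is continuous in $T$ uniformly in $F$.

(a) The set $|F|\le\omega_c$ is weakly compact in $L^2$. The first term of Eq. (4) is convex and continuous in $F$, and $\mathcal V$ is compact. A minimizer therefore exists on each of the stated closed subspaces.

If $W|F|>\sup|\mathcal VF|+1$ on a set of positive measure, shrinking $F$ there lowers $\Phi$. So $|F|$ stays away from $\omega_c$, and $W$ is bounded. The gradient $(W+\mathcal V)F$ lies in the same subspace as $F$, and must vanish.

(b) Using $(W+\mathcal V)F=0$,
$$\Phi[F']-\Phi[F]=\int\left[u(|F'|^2)-u(|F|^2)-W(|F'|^2-|F|^2)\right]d\nu+\langle F',(W+\mathcal V)F'\rangle .$$
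Both terms are nonnegative. By strict convexity, the first vanishes only if $|F'|=|F|$.

(c) For bounded real $f$,
$$\Phi[F+i\varepsilon f]-\Phi[F]=\varepsilon^2\langle f,(W+\mathcal V)f\rangle+o(\varepsilon^2).$$
Such $f$ are dense. This use of an unoccupied component parallels the low rank method of Ref. [15].

(d) The gaps $\Delta_n=-\mathcal V_nF_n$ differ by a uniformly vanishing amount from $-\mathcal VF_n$, which form a bounded equicontinuous family. A subsequence of the $\Delta_n$ converges uniformly. So do the corresponding $F_n$, since $\Delta L(|\Delta|)$ is jointly continuous in $\Delta$ and $T\ge0$. The functionals converge uniformly on $|F|\le\omega_c$, so the limit is a minimizer.

## Appendix B: Proof of Lemma 2

### 1. Class I

All the claims are preserved under integration over $\mu$, so we fix $\sigma$. Then $V=w(q_x-\pi)w(q_y-\pi)$, with $w(q)=\sum_ne^{-\sigma n^2+inq}$. Define
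$$\kappa^\pm(x,x')=w(x+x'-\pi)\pm w(x-x'-\pi)=2\pi\,p^\pm_\sigma(x,\pi-x'),$$
where $p^+_\sigma$ and $p^-_\sigma$ are the Neumann and Dirichlet heat kernels of $[0,\pi]$. For either sign,
$$A=\kappa(x,x')\kappa(y,y'),\qquad B=\kappa(x,y')\kappa(y,x').\tag{B1}$$

Thus $M^\pm/4\pi^2$ is a Karlin-McGregor determinant [13]. As a function of $\mathbf k$ it is the heat kernel of the triangle $\Omega$, with source at $(\pi-y',\pi-x')$. It vanishes on the diagonal. On the other two sides it obeys Neumann ($+$) or Dirichlet ($-$) conditions. In particular $M^->0$.

Reflect $\Omega$ in $y=0$ and $x=\pi$ to obtain a square, and let $G>0$ be the Dirichlet heat kernel of that square. Then $M^+/4\pi^2$ is the sum of $G$ over the four images of the source, and $M^-/4\pi^2$ is the alternating sum. Hence $M^+>M^-$. The two non-diagonal sides lie inside the square, so $M^+>0$ there. Hopf's boundary lemma gives a positive normal derivative on the diagonal. Each sheet crosses the diagonal at a right angle, by symmetry, and (a) follows.

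The inequality $M^\pm>0$ holds for all $x>y$ and $x'>y'$ in $(0,\pi)$. Setting one argument of each pair equal to $k_0$ gives
$$\kappa(v,v')\kappa(k_0,k_0)<\kappa(v,k_0)\kappa(k_0,v')$$
when $v$ and $v'$ lie on the same side of $k_0$. The inequality is reversed when they lie on opposite sides. Put
$$h(\mathbf k)=\frac{\kappa(x,k_0)\kappa(y,k_0)}{\kappa(k_0,k_0)}.$$
Since $x,x'>k_0>y,y'$, Eq. (B1) yields $A<h(\mathbf k)h(\mathbf k')<B$. This proves (b), with $H=\int h(\mathbf k)h(\mathbf k')\,d\mu$.

### 2. Class II

Define
$$D=\cos y-\cos x,\qquad P=\cos x+\cos y,\qquad d=\sin x-\sin y=D\cot\tfrac{x+y}2 .$$
In the strip, $|d|\le D/\sqrt3$ and $|P|\le1$.

By the Gamma function integral, $V$ is a positive mixture of the functions $e^{-\rho(\cos q_x+\cos q_y)}$ with $\rho>0$. For one such function, take $\varphi=\cosh$ for the sign $+$ and $\varphi=\sinh$ for the sign $-$. Then
$$A=4e^{-\rho(\cos x\cos x'+\cos y\cos y')}S,\qquad S=\varphi(\rho\sin x\sin x')\,\varphi(\rho\sin y\sin y').$$
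The kernels $B$ and $\tilde S$ follow from $A$ and $S$ by exchanging $x'$ and $y'$. With $\psi=(z\varphi'/\varphi)'$,
$$\ln\frac S{\tilde S}=\int_{\sin y}^{\sin x}\!dv\int_{\sin y'}^{\sin x'}\!dv'\,\rho\,\psi(\rho vv').$$
For $\sinh$, one has $\psi=(\sinh z\cosh z-z)/\sinh^2z\in[0,1]$. For $\cosh$, $\psi\ge0$, and its maximum equals the root of $z\tanh z=1$. That root is below $6/5$, because $e^{12/5}>11$. Therefore
$$\left|\ln(S/\tilde S)\right|\le\tfrac65\rho|dd'|\le\tfrac25\rho DD'.\tag{B2}$$
Since $A/B=e^{-\rho DD'}S/\tilde S$, we obtain $M^\pm\ge B^\pm(1-e^{-3\rho DD'/5})$. This proves all of (a) except $M^-<M^+$.

For that inequality we use $V$ itself. Let
$$\mathcal G(Y,z)=(Y+\sqrt z)^{-\gamma}+(Y-\sqrt z)^{-\gamma}.$$
Only terms with $mn=-1$ contribute to $M^+-M^-$. They give
$$M^+-M^-=2J^{-\gamma}\left[\mathcal G(Y_0,z_0)-\mathcal G(Y_0+DD',\,z_0+DD'PP')\right],$$
where
$$Y_0=J^{-1}+\tfrac12(PP'-DD'),\qquad z_0=(\sin x\sin y'-\sin y\sin x')^2 .$$

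Follow the straight segment between the two arguments. Along it $z\ge0$ and $Y\ge Y_0>0$. We claim that $(\gamma+1)PP'<2Y$ there. This is clear if $PP'\le0$. Otherwise, $D\le2-|P|$ and $J^{-1}>2$ give $Y_0>|P|+|P'|\ge2PP'$, and the claim follows from $\gamma\le3$.

In particular $Y^2-z$ increases along the segment, and so stays positive. Also $\partial_Y\mathcal G<0$ and
$$0\le\frac{\partial_z\mathcal G}{-\partial_Y\mathcal G}=\frac{\tanh[(\gamma+1)\,\mathrm{artanh}(\sqrt z/Y)]}{2\sqrt z}\le\frac{\gamma+1}{2Y}.$$
Hence $\mathcal G$ decreases strictly along the segment, and $M^+>M^-$.

For (b) we return to fixed $\rho$, and put $\chi(\mathbf k)=2e^{-\rho\cos k_0(\cos k_0+\beta-\alpha)}$. Then
$$A=\chi\chi'S\,e^{-\rho(\alpha\alpha'+\beta\beta')},\qquad B=\chi\chi'\tilde S\,e^{\rho(\alpha\beta'+\beta\alpha')}.$$
Both $\alpha\alpha'+\beta\beta'$ and $\alpha\beta'+\beta\alpha'$ are at least $2\sqrt{\alpha\beta\alpha'\beta'}\ge\frac25DD'$. By Eq. (B2), both $\chi\chi'S$ and $\chi\chi'\tilde S$ therefore lie in $[A,B]$. The first exceeds $A$ and the second is less than $B$. Thus $H=\frac12\chi\chi'(S+\tilde S)$ satisfies Eq. (5).

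Finally, write $\varphi(\rho z)=\sum_j\varphi_jz^j$, with $\varphi_j\ge0$, and set $f_{jl}=\sin^jx\sin^ly+\sin^lx\sin^jy$. Then
$$S+\tilde S=\tfrac12\sum_{j,l}\varphi_j\varphi_l\,f_{jl}(\mathbf k)f_{jl}(\mathbf k'),$$
so $H$ is positive semidefinite. Integration over $\rho$ completes the proof.

## Appendix C: Band Structures Satisfying the Hypotheses

Let $\xi=-2t(\cos x+\cos y)+4t'\cos x\cos y$. Put $\tau_r=2t_\perp\cos q_r$ and $\tau=\max|\tau_r|$, and take $E_F$ inside the bands and different from the saddle point energies. With the hopping of Ref. [14],
$$\epsilon_r=-2tP+t'(P^2-D^2)+\tfrac14\tau_rD^2 .$$
If $4|t'|+\tau<2t$, each band increases strictly with $x$ and with $y$ on $[0,\pi]^2$. All bands agree on the diagonal, so they reach $E_F$ at the same point $(k_0,k_0)$. Monotonicity then gives Eq. (3). Class I therefore has a common node for every $N$ and every such filling.

For Class II assume
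$$0\le t'\le0.3t,\qquad \tau\le0.3t,\qquad |E_F+2t'|\le t-\tau .$$
On the line $x+y=2\pi/3$ we have $P\in[\frac12,1]$, and $\xi=-2tP+t'(4P^2-3)\le-t-2t'$ by convexity. On the line $x+y=4\pi/3$ we have $P\in[-1,-\frac12]$, and the same expression is at least $t-2t'$. The hopping shifts these energies by at most $\tau$. By monotonicity all sheets lie in the strip. This step also holds for constant $t_\perp$.

For the momentum dependent hopping, the equation $\epsilon_r=E_F$ reads
$$(\alpha-\beta)\left[2t-t'(P+2\cos k_0)\right]=(t'-\tfrac14\tau_r)D^2 .$$
Using $\alpha+\beta=D\le2-|P|$ and $|2\cos k_0|\le1$, we find
$$\frac{|\alpha-\beta|}{\alpha+\beta}\le\frac{2t'+\tau/2}{2t-t'}\le\frac{15}{34}<\frac1{\sqrt5}.$$
This gives $(\alpha+\beta)^2\le5\alpha\beta$. The LSCO band of Ref. [1] has $t'=0.2t$. For it the allowed window contains $-1.1t\le E_F\le0.3t$, which includes both half filling and the neighborhood of the van Hove energy $-0.8t$.
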